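\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathrm U}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\proofof}[1]{\medskip{\bf Proof of #1:}\par}
\newcommand{\done}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title[Schoenberg's Representation on the Circle]{Schoenberg's Representation on the Circle and the Rigidity of Cyclic P\'olya Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Schoenberg's theorem describes the P\'olya frequency functions on the line through reciprocals of entire functions with real zeros. A counterpart on the circle is established for all cyclic P\'olya frequency functions of infinite order whose Fourier coefficients decay subexponentially or at a small exponential rate. Their coefficients are the reciprocal values of a canonical entire function of order at most one. The zeros of this function need not be real, and we bound their number and their distance from the real axis with the sharp order. Weights of finite smoothness that are positive in all large dimensions are classified completely: they are the Green functions of disconjugate differential operators. We also show that the rigidity ends on the exponential scale. At a large exponential rate the Fourier coefficients can be varied independently of each other.
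\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of the usefulness of P\'olya frequency functions rests on a single theorem. Schoenberg~\cite{Sch} proved that the non-zero integrable functions $\Lambda$ on $\R$ with $\det[\Lambda(x_a-y_b)]\geq0$ for all increasing tuples $x,y$ are, up to null sets, those with two-sided Laplace transform $1/\Psi$, where
\begin{equation}\label{LP}
\Psi(z)=Ae^{-cz^2+Bz}\prod_j\Big(1-\frac z{\lambda_j}\Big)e^{z/\lambda_j},\qquad A>0,\quad c\geq0,\quad B,\lambda_j\in\R,
\end{equation}
and $0<c+\sum_j\lambda_j^{-2}<\infty$. In random matrix theory these functions are the weights of the Hermitian P\'olya ensembles that exist in every dimension~\cite{FKK}.

The same question on the circle goes back to P\'olya and Schoenberg~\cite{PS} and to Mairhuber, Schoenberg and Williamson~\cite{MSW}. The resulting cyclic P\'olya frequency functions, or cyclic variation diminishing kernels, are a standard tool in periodic approximation theory~\cite{Karlin,DP}, but their structure has remained unclear. Kurth, Ruscheweyh and Salinas~\cite{KRS} characterised the functions of order three and settled a conjecture of~\cite{MSW} on the discontinuous ones; see~\cite{Grussler} for a recent discrete analogue. Nguyen~\cite{Hoa1,Hoa2} studied Rolle's theorem for differential operators, including ones with non-real roots. She also determined how fast a decrease of the Fourier coefficients guarantees the variation diminishing property.

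Kieburg, Li, Zhang and Forrester~\cite{KLZF} extended the notion to even orders and showed that these functions are the weights of a class of random unitary matrices, the cyclic P\'olya ensembles. In~\cite[\S2.5]{KLZF} they record the classification as an open problem. They conjecture that every weight of infinite order is built from rank-one Jacobi weights, the heat kernel and rotations, so that its Fourier coefficients are $1/\Psi(in)$ with $\Psi$ essentially as in~\eqref{LP}. The de la Vall\'ee Poussin kernels of~\cite{PS} show that this cannot hold literally. The real question is whether positivity forces an entire function to exist at all, and if so, where its zeros lie. Our aim is to answer it.

Fix $\nu\in\{0,\frac12\}$ and put $\Z_\nu=\nu+\Z$. A \emph{weight} is a real, locally integrable function with $g(\theta+2\pi)=(-1)^{2\nu}g(\theta)$. Its Fourier coefficients are
\[
u_n=\frac1{2\pi}\int_0^{2\pi}g(\theta)e^{-in\theta}d\theta=\overline{u_{-n}},\qquad n\in\Z_\nu.
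\]
Dimensions are always of the form $N=2m+1$ with $m\in\Z_\nu$. Thus $\nu=0$ covers the odd dimensions and $\nu=\frac12$ the even ones. We say that $g$ is \emph{positive in dimension $N$} if
\begin{equation}\label{PN}
\Delta(x)\Delta(y)\det[g(x_a-y_b)]_{a,b=1,\ldots,N}\geq0,\qquad \Delta(x)=\prod_{a<b}2\sin\frac{x_b-x_a}2,
\end{equation}
for almost all $x,y\in\R^N$. For a smooth weight that is not a trigonometric polynomial, this says that $\omega(e^{i\theta})=e^{-im\theta}g(\theta)$ defines a cyclic P\'olya ensemble on $\U(N)$ (Proposition~\ref{prop:equiv}). Positivity in every dimension means that $g$ is a \emph{cyclic P\'olya frequency function of infinite order}. We measure the decay of the coefficients by
\begin{equation}\label{L}
L(R)=\log R+\max_{|n|\leq R}\log|1/u_n|.
\end{equation}

\begin{theorem}[Schoenberg's Representation on the Circle]\label{thm:main}\

There are absolute constants $\sigma_0,\eta,C>0$ with the following property. Let $g$ be positive in all large dimensions, and suppose that
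\begin{equation}\label{slow}
\limsup_{n\to\infty}\frac1n\log|1/u_n|<\sigma_0.
\end{equation}
Then no $u_n$ vanishes, and the arguments $\phi_m=\arg(u_m/u_{m-1})$ can be chosen such that $|\phi_m-\phi_{m-1}|\leq1/m$ for large $m$. Fix such a choice.
\begin{enumerate}
\item There is exactly one entire function $\Psi$ with
\begin{equation}\label{rep}
u_n=\frac1{\Psi(in)}\quad(n\in\Z_\nu),\qquad |e^{\phi_mz}\Psi(z)|\leq\frac m{|u_m|}\quad(|z|\leq\eta m,\ m\text{ large}).
\end{equation}
It is real and of order at most one, so that $\Psi(z)=Az^ke^{Bz}\prod_j(1-z/\lambda_j)e^{z/\lambda_j}$ with $A,B\in\R$.
\item For large $R$, the disc $|z|\leq R$ contains at most $CL(R)$ zeros of $\Psi$.
\item For large $R$, every zero $\lambda$ in this disc satisfies $|\im\lambda|\leq CL(R)$.
\end{enumerate}
\end{theorem}

The proof occupies sections~\ref{sec:Jensen} and~\ref{sec:rep}. No regularity of the sequence $u_n$ is assumed. Parts (2) and (3) are of sharp order, as is shown in subsection~\ref{sec:examples} with products of circular Jacobi matrices. When $L(R)=o(R)$, the zeros are asymptotically real in direction, and the conjecture of~\cite{KLZF} becomes true at the level of decay rates: the circle admits exactly the subexponential rates that the line admits (Corollary~\ref{cor:rates}). Under a mild further condition the weight is analytic except at one point of the circle (Corollary~\ref{cor:onepoint}).

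In section~\ref{sec:finite} we treat weights of finite smoothness, for which one dimension suffices. If $g$ is positive in dimension $N$, then either $g^{(N-1)}$ is a measure, or
\begin{equation}\label{Green-intro}
u_n=\frac{e^{-in\theta_0}}{P(in)}
\end{equation}
with a real polynomial $P$ of degree at most $N-2$ (Theorem~\ref{thm:finite}). The polynomials that occur are exactly those for which $P(d/d\theta)$ is disconjugate on a period, up to a sign normalisation. For $N=3$ this recovers the rigidity of discontinuous weights treated in~\cite{KRS}. It also shows that positivity does not descend from large to small dimensions, a question left open in~\cite{KLZF}.

Some hypothesis like~\eqref{slow} is unavoidable. In section~\ref{sec:exp} we prove that a weight is determined by any tail of its Fourier series unless $u_n=O(\sqrt n\,4^{-n})$. On the other hand, for small $r$ \emph{every} periodic weight with
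\begin{equation}\label{cube}
|u_n-r^{|n|}|\leq\tfrac12r^{2|n|}\qquad(n\in\Z)
\end{equation}
is of infinite order. So the class is rigid at small exponential rates and contains infinite-dimensional cubes at large ones. We do not determine the critical rate. Nor do we claim that the necessary conditions of Theorem~\ref{thm:main} are sufficient.

Our starting point is taken from Schoenberg's proof, and ultimately from the Jensen polynomials of P\'olya and Schur~\cite{PSchur}: the inverse of the convolution is applied to a function with a zero of maximal multiplicity. On the line the resulting polynomials are real-rooted and converge to $\Psi$ after a rescaling. This step cannot carry over, because the zeros of $\Psi$ need not be real. We show instead that the circular Jensen polynomials concentrate near a slowly moving point, and we recover $\Psi$ by cutting the circle at the opposite point.

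\section{Positive Weights and their Jensen Polynomials}\label{sec:Jensen}

In subsection~\ref{sec:signs} we relate~\eqref{PN} to random matrices and to sign changes. This material is essentially known~\cite{MSW,Karlin,KLZF}, and we prove it in the form needed here. The Jensen polynomials are introduced in subsection~\ref{sec:Jpoly}.

Throughout, $D=d/d\theta$, trigonometric polynomials have frequencies in $\Z_\nu$, and convolution is normalised so that Fourier coefficients multiply.

\subsection{From Determinants to Sign Changes}\label{sec:signs}

For $t>0$ let $g_t$ be the smooth weight with coefficients $u_ne^{-tn^2}$. On the torus $(\R/2\pi\Z)^N$ define the distribution
\begin{equation}\label{mu}
\mu_N[g]=\Delta(\theta)\det[(-1)^{b-1}g^{(b-1)}(\theta_a)]_{a,b=1,\ldots,N},
\end{equation}
where the products in the determinant are tensor products. Up to normalisation, this is the eigenvalue density of the cyclic P\'olya ensemble.

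Let $(n_1,\ldots,n_N)=(-m,\ldots,m)$. The irreducible characters of $\U(N)$ are $\chi_s(\theta)=\det[e^{-is_b\theta_a}]/\det[e^{-in_b\theta_a}]$ with $s_1<\cdots<s_N$ in $\Z_\nu$. Andr\'eief's identity gives
\begin{equation}\label{chars}
\langle\mu_N[g],\chi_s\rangle=c_N\chi_s(0)\prod_au_{s_a},\qquad
\Big\langle\frac{\Delta(x)}{\Delta(y)}\det[g(x_a-y_b)],\chi_s(x)\Big\rangle=c_N'\chi_s(y)\prod_au_{s_a},
\end{equation}
with constants $c_N,c_N'>0$.

We use two facts recalled in~\cite[\S\S2.2, 2.4.2, 2.5]{KLZF}. Firstly, the expectations of $\chi_s/\chi_s(0)$ determine the law of a unitarily invariant random matrix, and they multiply under independent products. Secondly, the weight $\sum_ne^{-tn^2+in\theta}$ satisfies~\eqref{PN} in all dimensions. Its ensemble is Brownian motion on $\U(N)$, whose density on the group is continuous and strictly positive.

\begin{proposition}[Equivalent Forms of Positivity]\label{prop:equiv}\

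For a weight $g$ that is not a trigonometric polynomial, the following are equivalent.
\begin{enumerate}
\item The weight $g$ is positive in dimension $N$.
\item The distribution $\mu_N[g]$ is a non-negative measure.
\item For every $t>0$, the weight $g_t$ satisfies~\eqref{PN} strictly whenever $\Delta(x)\Delta(y)\neq0$.
\end{enumerate}
If they hold, then $\prod_{|n|\leq m}u_n>0$.
\end{proposition}

\proofof{Proposition~\ref{prop:equiv}}
By Andr\'eief's identity, \eqref{PN} is preserved under convolution. So (1) passes from $g$ to $g_t$. Dividing by $\Delta(y)^2$ and letting $y\to0$ gives $\mu_N[g_t]\geq0$, and $t\to0$ gives (2).

Assume (2). By~\eqref{chars} the measure is not zero, so its mass $c_N\prod_{|n|\leq m}u_n$ is positive. After normalisation it is the eigenvalue law of a unitarily invariant matrix. Multiply this matrix by an independent Brownian motion at time $t$ and by an independent Haar conjugate of $\mathrm{diag}(e^{iy_1},\ldots,e^{iy_N})$. The product has a continuous, strictly positive density on $\U(N)$. By~\eqref{chars}, its eigenvalue density is a positive multiple of $\Delta(x)\det[g_t(x_a-y_b)]/\Delta(y)$. This proves (3). Letting $t\to0$ in (3) gives (1).
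\done

For a non-zero real trigonometric polynomial $f$, let $S(f)$ be its number of sign changes per period. It has the parity of $2\nu$.

\begin{proposition}[Variation Diminishing Property]\label{prop:VD}\

Suppose that $g$ is not a trigonometric polynomial and is positive in all dimensions $N\geq N_0$. Then no $u_n$ vanishes, and $S(g*f)\leq\max\{S(f),N_0\}$.
\end{proposition}

\proofof{Proposition~\ref{prop:VD}}
The first claim is contained in Proposition~\ref{prop:equiv}. Let $N$ be the least dimension with $N\geq\max\{S(f)+1,N_0\}$. Cut a period into $N$ intervals $I_b$, on each of which $f$ has one sign. For points $x_1,\ldots,x_N$ that are distinct modulo $2\pi$, the matrix $[\int_{I_b}g_t(x_a-y)|f(y)|dy]$ is non-singular by Proposition~\ref{prop:equiv}(3). Hence $g_t*f$ has at most $N-1$ distinct zeros per period. Letting $t\to0$ gives $S(g*f)\leq N-1$.
\done

\subsection{Jensen Polynomials on the Circle}\label{sec:Jpoly}

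Let $g$ be as in Proposition~\ref{prop:VD}. We write
\[
\gamma_n=1/u_n,\qquad \beta_m=\gamma_{m-1}/\gamma_m=\rho_me^{i\phi_m},\qquad\rho_m=|\beta_m|.
\]

\begin{definition}[Jensen Polynomials]\

For $m\in\Z_\nu$ with $m>0$, the de la Vall\'ee Poussin kernel and the Jensen polynomial of $g$ are
\[
V_m(\theta)=\Big(2\cos\frac\theta2\Big)^{2m}=\sum_{|n|\leq m}\binom{2m}{m+n}e^{in\theta},\qquad J_m(\theta)=\sum_{|n|\leq m}\binom{2m}{m+n}\gamma_ne^{in\theta}.
\]
\end{definition}

Directly from the coefficients we have
\begin{equation}\label{ladder}
g*J_m=V_m,\qquad (D^2+m^2)J_m=2m(2m-1)J_{m-1}.
\end{equation}
We also note that $|V_m(s+it)|=(2\cosh t+2\cos s)^m$.

\begin{proposition}[Concentration of the Jensen Polynomials]\label{prop:conc}\

For large $m$ there are $\zeta_1,\ldots,\zeta_{2m}$ on the unit circle whose elementary symmetric functions are
\begin{equation}\label{ek}
e_k(\zeta)=\binom{2m}k\frac{\gamma_{m-k}}{\gamma_m},\qquad k=0,\ldots,2m.
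\end{equation}
Moreover $\rho_m\leq1$, and for all real $s,t$,
\begin{equation}\label{AMGM}
|J_m(\phi_m+s+it)|\leq|\gamma_m|(2\cosh t+2\rho_m\cos s)^m,
\end{equation}
\begin{equation}\label{Pick}
\Big|\frac{\beta_{m-1}}{\beta_m}-1\Big|\leq\frac{1-\rho_m^2}{(2m-1)\rho_m^2}.
\end{equation}
\end{proposition}

\proofof{Proposition~\ref{prop:conc}}
For small $\epsilon>0$, the polynomial $\prod_{j=1}^{2m}2\cos\frac{\theta-j\epsilon}2$ has $2m$ sign changes. Its preimage under convolution with $g$ has degree $m$. By Proposition~\ref{prop:VD} the preimage has $2m$ sign changes too, so all its zeros are real. Letting $\epsilon\to0$ gives
\[
J_m(\theta)=\gamma_me^{-im\theta}\prod_{j=1}^{2m}(e^{i\theta}+\zeta_j),\qquad|\zeta_j|=1,
\]
which is~\eqref{ek}. In particular $\beta_m$ is the mean of the $\zeta_j$, and so $\rho_m\leq1$.

For $\theta=\phi_m+s+it$, the numbers $|e^{-i\theta}||e^{i\theta}+\zeta_j|^2$ have mean $2\cosh t+2\rho_m\cos s$. The inequality of the arithmetic and geometric means gives~\eqref{AMGM}.

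Let $q$ be the mean of the $\zeta_j^2$. Equation~\eqref{ek} for $k=2$ reads $(2m-1)\beta_m(\beta_{m-1}-\beta_m)=\beta_m^2-q$. Now $q-\beta_m^2$ is the mean of $(\zeta_j-\beta_m)^2$, so its modulus is at most $1-\rho_m^2$. This gives~\eqref{Pick}.
\done

We will use~\eqref{AMGM} in the form
\begin{equation}\label{two-regions}
|J_m(\phi_m+s+it)|\leq|\gamma_m|\cdot
\begin{cases}|V_m(s+it)|,&\cos s\geq0,\\ (2\cosh t)^m,&\cos s\leq0.\end{cases}
\end{equation}
The sequence $|\gamma_m|$ is eventually non-decreasing, and it tends to infinity by the Riemann--Lebesgue lemma. Thus $L(m)=\log(m|\gamma_m|)\geq\log m$ for large $m$.

\begin{proposition}[Regularity of the Fourier Coefficients]\label{prop:reg}\

Assume~\eqref{slow} with $\sigma_0$ small. Then the branches of $\phi_m$ can be chosen such that, for large $m$ and all $m'\geq m$,
\begin{equation}\label{reg}
|\phi_m-\phi_{m-1}|\leq\frac{4L(m)}{m^2}\leq\frac1m,\qquad L(m')\leq\Big(\frac{m'}m\Big)^6L(m).
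\end{equation}
\end{proposition}

\proofof{Proposition~\ref{prop:reg}}
The coefficient of $e^{i\nu\theta}$ in $J_m$ has modulus at least $4^m|\gamma_\nu|/(2m+1)$. By~\eqref{AMGM} its modulus is at most $|\gamma_m|(2+2\rho_m)^m\leq|\gamma_m|4^me^{-m(1-\rho_m)/2}$. Hence, for large $m$,
\[
1-\rho_m\leq3L(m)/m\leq3\sigma_0.
\]
The right side of~\eqref{Pick} is then at most $1.1(1-\rho_m)/m$, which gives the first claim. Also
\[
L(m)-L(m-1)=\log\frac m{m-1}-\log\rho_m\leq\frac{5L(m)}m.
\]
So $L(m)/L(m-1)\leq(m/(m-1))^6$ for large $m$, which gives the second claim.
\done

\section{The Representation Theorem}\label{sec:rep}

We construct $\Psi$ in subsection~\ref{sec:constr}, locate its zeros in subsection~\ref{sec:zeros}, and draw two consequences in subsection~\ref{sec:conseq}. The weight $g$ satisfies the assumptions of Theorem~\ref{thm:main}.

The meaning of ``large $m$'' may depend on $g$. Implied constants are absolute; in particular they do not depend on $\eta$ or $\sigma_0$. Since $L(m)\geq\log m$, powers of $m$ and constants depending on $g$ are of the form $e^{O(L(m))}$. We fix $0<\sigma_0<\eta\leq1/10$ so small that each of the finitely many factors $e^{O(\eta m+L(m))}$ below lies between $1.001^{-m}$ and $1.001^m$.

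\subsection{Construction of the Entire Function}\label{sec:constr}

Cauchy's beta integral reads
\[
W_m(z):=\frac1{2\pi}\int_{-\pi}^\pi V_m(\theta)e^{-z\theta}d\theta=\frac{\Gamma(2m+1)}{\Gamma(m+1+iz)\Gamma(m+1-iz)}.
\]
For $|z|\leq m/10$, the integrand has a saddle point at $\theta_z=-2\arctan(z/m)$, and $|\theta_z|<0.3$. Its value there is $4^m(1+z^2/m^2)^{-m}e^{2z\arctan(z/m)}$. Stirling's formula therefore gives
\begin{equation}\label{Stirling}
|W_m(z)|\asymp m^{-1/2}|V_m(\theta_z)e^{-z\theta_z}|=m^{-1/2}4^me^{O(|z|)}.
\end{equation}
We will also use an elementary observation.
\begin{equation}\label{concave}
\text{For all }z\text{ and }t,\text{ the function }s\mapsto\log|V_m(s+it)e^{-z(s+it)}|\text{ is concave on }[-\tfrac\pi2,\tfrac\pi2].
\end{equation}

We now cut the circle opposite to $\phi_m$ and define
\begin{equation}\label{Phi}
\Phi_m(z)=\frac1{2\pi W_m(z)}\int_{\phi_m-\pi}^{\phi_m+\pi}J_m(\theta)e^{-z\theta}d\theta,\qquad|z|<m+1.
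\end{equation}
This function is holomorphic and is real on the real axis. It satisfies $\Phi_m(in)=\gamma_n$ for $n\in\Z_\nu$ with $|n|\leq m$.

\begin{proposition}[Inversion Formula]\label{prop:inv}\

The functions $\Phi_m$ converge locally uniformly to a real entire function $\Psi$. For large $m$ and $|z|\leq\eta m$,
\begin{equation}\label{inv}
|e^{\phi_mz}(\Psi(z)-\Phi_m(z))|\leq0.55^m,\qquad|e^{\phi_mz}\Psi(z)|\leq m|\gamma_m|=e^{L(m)}.
\end{equation}
\end{proposition}

\proofof{Proposition~\ref{prop:inv}}
Let $k>m$ and $|z|\leq\eta m$. Integrate the second identity in~\eqref{ladder} by parts against $e^{-z\theta}$, and use $(k^2+z^2)W_k=2k(2k-1)W_{k-1}$. This gives
\begin{multline*}
2\pi W_{k-1}(z)(\Phi_k(z)-\Phi_{k-1}(z))=\Big(\int_{\phi_{k-1}+\pi}^{\phi_k+\pi}-\int_{\phi_{k-1}-\pi}^{\phi_k-\pi}\Big)J_{k-1}(\theta)e^{-z\theta}d\theta\\
-\frac{\big[(J_k'(\theta)+zJ_k(\theta))e^{-z\theta}\big]_{\phi_k-\pi}^{\phi_k+\pi}}{2k(2k-1)}.
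\end{multline*}
By~\eqref{reg}, only the second case of~\eqref{two-regions} occurs on the right side. We bound $J_k'$ by Cauchy's estimate on discs of radius $1/k$. The right side is then at most $2^ke^{O(|z|+L(k))}|e^{-\phi_kz}|$ in modulus. By~\eqref{reg} we also have $|z||\phi_k-\phi_m|\leq\eta m\cdot k/m=\eta k$. Dividing by $W_{k-1}$ and using~\eqref{Stirling}, we find
\[
|e^{\phi_mz}(\Phi_k(z)-\Phi_{k-1}(z))|\leq2^{-k}e^{O(\eta k+L(k))}\leq0.52^k.
\]
Summation over $k>m$ proves the convergence and the first bound in~\eqref{inv}.

For the second bound we write
\[
2\pi W_m(z)e^{\phi_mz}\Phi_m(z)=\int_{-\pi}^\pi J_m(\phi_m+\theta)e^{-z\theta}d\theta.
\]
Deform the path into the horizontal segment at height $\im\theta_z$, together with two vertical segments at $\pm\pi$. Where $|\operatorname{Re}\theta|\leq\pi/2$, equations~\eqref{two-regions} and~\eqref{concave} bound the integrand by $|\gamma_m||V_m(\theta_z)e^{-z\theta_z}|$. On the rest of the path it is at most $|\gamma_m|2.1^me^{O(|z|)}$, which is smaller. By~\eqref{Stirling} we get $|e^{\phi_mz}\Phi_m(z)|=O(\sqrt m|\gamma_m|)$. Together with the first bound this proves the claim.
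\done

\subsection{Location of the Zeros}\label{sec:zeros}

A zero $\lambda$ of $\Psi$ suggests that the inverse of the convolution annihilates $e^{\lambda\theta}$ away from the cut. If $\im\lambda$ is large, then $g$ should turn a function with few sign changes into one with many. The next proof makes this precise.

\begin{proposition}[Distance of the Zeros from the Real Axis]\label{prop:zeros}\

If $m$ is large, $\Psi(\lambda)=0$ and $|\lambda|\leq\eta m/2$, then $|\im\lambda|=O(L(m))$.
\end{proposition}

\proofof{Proposition~\ref{prop:zeros}}
Since $\Psi$ is real, we may assume $\tau=\im\lambda\geq1$. Translating $g$ by $\phi_m$ replaces $J_m$ by $J_m(\phi_m+\cdot)$ and $\Psi$ by $e^{\phi_mz}\Psi$, and it leaves every $|u_n|$ unchanged. So we may assume $\phi_m=0$. We abbreviate $J=J_m$, $V=V_m$ and $L=L(m)$.

\textit{\underline{Step 1: the test function.}} By~\eqref{inv} and Cauchy's estimate, $|\Psi'|\leq e^L$ on the unit disc around $\lambda$. The values $|\Psi(in)|=|\gamma_n|$ are bounded below. Hence $\lambda$ has distance at least $e^{-2L}$ from $i\Z_\nu$, and
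\[
d(\lambda):=e^{-\pi\lambda}-(-1)^{2\nu}e^{\pi\lambda}\quad\text{satisfies}\quad|d(\lambda)|=e^{O(\eta m+L)}.
\]
For a trigonometric polynomial $F$, let $F^\lambda$ be the trigonometric polynomial with $(D-\lambda)F^\lambda=F$. For all complex $\theta,\theta_1$ it satisfies
\begin{equation}\label{Duhamel}
F^\lambda(\theta)=e^{\lambda(\theta-\theta_1)}F^\lambda(\theta_1)+\int_{\theta_1}^\theta e^{\lambda(\theta-\vartheta)}F(\vartheta)d\vartheta.
\end{equation}
Taking $\theta=\pi$ and $\theta_1=-\pi$ gives $V^\lambda(\pi)=2\pi W_m(\lambda)/d(\lambda)$ and $J^\lambda(\pi)=\Phi_m(\lambda)V^\lambda(\pi)$. By~\eqref{inv} we have $|\Phi_m(\lambda)|\leq0.55^m$. With~\eqref{Stirling} this yields
\begin{equation}\label{atpi}
|V^\lambda(\pi)|=4^me^{O(\eta m+L)},\qquad|J^\lambda(\pm\pi)|\leq2.2^me^{O(\eta m+L)}.
\end{equation}
Put $h=(J^\lambda-J^{\bar\lambda})/2i$, which equals $\im J^\lambda$ on the real axis. The test function is
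\[
f(\theta)=h(\theta)+3.5^m\cos(\nu(\theta-\pi)).
\]

\textit{\underline{Step 2: $g*f$ has many sign changes.}} On $I=[1,2\pi-1]$ we have $|V|\leq3.1^m$ and $|J|\leq|\gamma_m|3.1^m$. So~\eqref{Duhamel} with $\theta_1=\pi$, together with~\eqref{atpi}, gives on $I$
\[
|h(\theta)|\leq3.2^m,\qquad|V^\lambda(\theta)-V^\lambda(\pi)e^{\lambda(\theta-\pi)}|\leq3.2^m,\qquad|V^\lambda(\pi)e^{\lambda(\theta-\pi)}|\geq3.8^m.
\]
In particular $f>0$ on $I$. Since $g$ is real and $g*J^\lambda=V^\lambda$, the function $g*f$ differs on $I$ from $\im[V^\lambda(\pi)e^{\lambda(\theta-\pi)}]$ by at most $3.6^m$. Its sign therefore alternates along the points where the bracket is purely imaginary. These points have spacing $\pi/\tau$, so $S(g*f)\geq\tau-2$.

Next put $H=(D^2+\nu^2)h=(D^2+\nu^2)f$, and let $Z$ be its number of zeros in $[-1,1]$. All sign changes of $f$ lie in this interval, modulo $2\pi$. There we have $(D^2+\nu^2)f=w^{-1}D(w^2D(f/w))$ with $w=\cos\nu\theta>0$. Rolle's theorem gives $S(f)\leq Z+2$, and Proposition~\ref{prop:VD} yields
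\begin{equation}\label{tau}
\tau-2\leq\max\{Z+2,N_0\}.
\end{equation}
It remains to show that $Z=O(L)$.

\textit{\underline{Step 3: an upper bound for $H/V$.}} Let $\theta=s+it$ with $|s|\leq1.3$ and $|t|\leq0.3$. Then $|V(\theta)|\geq2.5^m$. By~\eqref{concave}, the inequality $|V(\vartheta)e^{-\lambda\vartheta}|\leq|V(\theta)e^{-\lambda\theta}|$ holds along at least one of the two horizontal segments from $\theta$ to $\pm\pi/2+it$. Apply~\eqref{Duhamel} with $\theta_1=\pm\pi$ on that side, integrating first vertically and then horizontally.

By~\eqref{two-regions}, the part of the path with $|\operatorname{Re}\vartheta|\leq\pi/2$ contributes at most $\pi|\gamma_m||V(\theta)|$. By~\eqref{two-regions} and~\eqref{atpi}, the rest of the path and the boundary term contribute at most $2.2^me^{O(\eta m+L)}\leq|V(\theta)|$. Thus $|J^\lambda|\leq e^L|V|$ on this rectangle, and by conjugation the same holds for $J^{\bar\lambda}$.

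On discs of radius $1/m$ in the rectangle, $|V|$ varies by a bounded factor. Cauchy's estimate now gives
\begin{equation}\label{upper}
|H/V|\leq e^{O(L)}\quad\text{on}\quad\Omega=\{|s|<1.2,\ |t|<0.2\}.
\end{equation}

\textit{\underline{Step 4: a lower bound for $H/V$.}} We have
\[
(D-\lambda)(D-\bar\lambda)H=\tau(D^2+\nu^2)J.
\]
The coefficient of $e^{i(\nu+1)\theta}$ on the right side has modulus at least $\binom{2m}{m+\nu+1}|\gamma_{\nu+1}|\geq4^me^{-O(L)}$. Hence the right side is at least this large at some real point. On $I$ it is at most $3.2^m$, by~\eqref{AMGM} and Cauchy's estimate. So the point can be taken in $[-1,1]$.

Cauchy's estimate on a disc of radius $1/m$ around this point produces a point of the disc with $|H|\geq4^me^{-O(L)}$. There $|V|\leq2\cdot4^m$, so $|H/V|\geq e^{-O(L)}$.

This point and the interval $[-1,1]$ lie in a fixed compact subset of $\Omega$. Map $\Omega$ conformally onto the unit disc, sending the point to the origin. Jensen's formula and~\eqref{upper} give $Z=O(L)$, and~\eqref{tau} finishes the proof.
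\done

\proofof{Theorem~\ref{thm:main}}
The statements on $u_n$ and $\phi_m$ are contained in Propositions~\ref{prop:VD} and~\ref{prop:reg}. Proposition~\ref{prop:inv} provides a real entire function satisfying~\eqref{rep}. Since $\phi_m=O(\log m)$ and $L(m)=O(m)$, it has order at most one, and Hadamard's theorem gives the product.

Suppose that two different functions satisfy~\eqref{rep}. Their difference $F$ vanishes on $i\Z_\nu$, and $|e^{\phi_mz}F(z)|\leq2e^{L(m)}$ for $|z|\leq\eta m$. Jensen's formula on this disc gives $2\eta m\leq L(m)+o(m)$. This contradicts $\sigma_0<\eta$.

Given a large $R$, let $m$ be the least element of $\Z_\nu$ with $\eta m/2\geq R$. By~\eqref{reg}, $L(m)/L(R)$ is bounded by a constant depending only on $\eta$. Apply Jensen's formula to $e^{\phi_mz}\Psi(z)$ on the disc with centre $i\nu$ and radius $\eta m-1$. The modulus at the centre is $|\gamma_\nu|$, so~\eqref{inv} gives part (2). Part (3) is Proposition~\ref{prop:zeros}.
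\done

\subsection{Consequences for Subexponential Weights}\label{sec:conseq}

The rank-one Jacobi weights of~\cite{KLZF} have Fourier coefficients proportional to $(1+in/a)^{-1}$. Their convolutions, centred by rotations if there are infinitely many, are weights of infinite order. They realise every decay rate on the right side of~\eqref{rates} below. No other subexponential rates exist.

\begin{corollary}[Classification of the Subexponential Decay Rates]\label{cor:rates}\

Let $g$ be positive in all large dimensions, with $\log|1/u_n|=o(n)$. Then there is a finite or infinite sequence $a_j>0$ with $\sum_ja_j^{-2}<\infty$ such that
\begin{equation}\label{rates}
\log|1/u_n|\sim\frac12\sum_j\log\Big(1+\frac{n^2}{a_j^2}\Big)\qquad(n\to\infty).
\end{equation}
\end{corollary}

\proofof{Corollary~\ref{cor:rates}}
Take $a_j=|\lambda_j|$, and add a term $a_j=1$ for each zero of $\Psi$ at the origin. Up to $O(1)$ in total, the real zeros contribute equally to both sides. Consider a pair $\lambda,\bar\lambda$, and put $y=n^2/|\lambda|^2$ and $\epsilon=(\im\lambda)^2/|\lambda|^2$. Its contribution to $\log|\Psi(in)|$ is
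\[
\log(1+y)+\tfrac12\log\big(1-4\epsilon y/(1+y)^2\big).
\]
For a fixed pair the second term tends to zero. For small $\epsilon$ it is $O(\epsilon\log(1+y))$. Finally, $\epsilon\to0$ as $|\lambda|\to\infty$, by Theorem~\ref{thm:main}(3).
\done

\begin{corollary}[A Single Singular Point]\label{cor:onepoint}\

Under the assumptions of Corollary~\ref{cor:rates}, suppose that $g$ is even or that $\sum_mL(m)/m^2<\infty$. Then $\phi_m$ converges to a limit $-\theta_0$, and $g$ is real analytic on $(\theta_0,\theta_0+2\pi)$ but not at $\theta_0$.
\end{corollary}

\proofof{Corollary~\ref{cor:onepoint}}
If $g$ is even, then $\phi_m\in\pi\Z$. In both cases~\eqref{reg} shows that $\phi_m$ converges. After a translation we have $\theta_0=0$, and by~\eqref{rep} the function $\Psi$ is of exponential type zero.

By Theorem~\ref{thm:main}(3), $\Psi(ix)$ has no large zeros in $|\arg x|\leq\pi/3$. It is bounded below on $\Z_\nu$. Apply Harnack's inequality to $\epsilon R-\log|\Psi(ix)|$ on the part of this sector with $R/2<|x|<2R$. Since $\epsilon>0$ is arbitrary, $|1/\Psi(ix)|\leq e^{o(|x|)}$ in $|\arg x|\leq\pi/4$.

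We now use Lindel\"of's summation method. Let $n_0\in\Z_\nu$ be large, and let $\Gamma$ be the positively oriented boundary of the sector $|\arg(x-n_0-\frac12)|<\pi/4$. For $\im\theta>0$ and $0<\operatorname{Re}\theta<2\pi$, the residue theorem gives
\[
\sum_{n>n_0}u_ne^{in\theta}=\int_\Gamma\frac{e^{ix\theta}\,dx}{\Psi(ix)(e^{2\pi i(x-\nu)}-1)}.
\]
The integral converges locally uniformly in a complex neighbourhood of $(0,2\pi)$. So $g$ is analytic there. It cannot be analytic everywhere, because $u_n$ does not decay exponentially.
\done

\section{Weights of Finite Smoothness}\label{sec:finite}

In subsection~\ref{sec:class} we identify the weights that are too rough to give an eigenvalue density on $\U(N)$. The examples in subsection~\ref{sec:examples} show, among other things, that Theorem~\ref{thm:main} is sharp.

\subsection{Classification}\label{sec:class}

\begin{definition}[Green Functions and Disconjugacy]\

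Let $P$ be a real polynomial of degree $d\geq1$ without zeros on $i\Z_\nu$. Its Green function is the weight $G_P(\theta)=\sum_{n\in\Z_\nu}e^{in\theta}/P(in)$. We call $P$ disconjugate if, for a basis $f_1,\ldots,f_d$ of real solutions of $P(D)f=0$, the determinant $\det[f_b(\theta_a)]$ does not change sign on $0<\theta_1<\cdots<\theta_d<2\pi$.
\end{definition}

This is implied by the classical condition~\cite{Coppel} that no non-trivial solution has $d$ zeros in $(0,2\pi)$.

\begin{theorem}[Rigidity in a Single Dimension]\label{thm:finite}\

\begin{enumerate}
\item If $g$ is positive in dimension $N$, then either the distribution $g^{(N-1)}$ is a measure, or $g$ is a translate of some $G_P$ with $\deg P\leq N-2$.
\item Let $\deg P\leq N$. Then $G_P$ is positive in dimension $N$ if and only if $P$ is disconjugate and, in the case $\nu=0$, also $P(0)>0$.
\end{enumerate}
\end{theorem}

\proofof{Theorem~\ref{thm:finite}}
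\textit{\underline{Part (1), reduction to finitely many singular points.}} Suppose that $g^{(N-1)}$ is not a measure near some point $\theta_0$. By Proposition~\ref{prop:equiv}, the distribution $T=\det[g^{(b-1)}(\theta_a)]$ is a measure on the set $\Delta\neq0$. For a real test function $f$, put $v(f)=(\langle g^{(b-1)},f\rangle)_{b=1,\ldots,N}\in\R^N$. Then
\[
\langle T,f_1\otimes\cdots\otimes f_N\rangle=\det[v(f_1),\ldots,v(f_N)].
\]
Let $r$ be the largest number of test functions with disjoint supports in $(\theta_0,\theta_0+2\pi)$ and with linearly independent vectors $v(f_a)$. If $r=N$, Cramer's rule would give $v(f)=O(\sup|f|)$ for all $f$ supported near $\theta_0$, contrary to our assumption. So $r<N$.

By partitions of unity and multilinearity, we can choose a sequence of such families whose supports are nested and shrink to points $x_1,\ldots,x_r$. By the maximality of $r$, the vectors $v(f)$ with $f$ supported in the rest of the interval form a space of dimension at most $r$. These spaces increase along the sequence, so their union is a proper subspace of $\R^N$. A vector orthogonal to it gives a non-zero real polynomial $P$ of degree less than $N$ such that $\kappa=P(D)g$ is supported on finitely many points per period.

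Choose $P$ monic and of least degree $d$ with this property, and put $k=N-d\geq1$. As $g$ is a function but not a trigonometric polynomial, we have $d\geq1$ and $\kappa\neq0$.

\textit{\underline{Part (1), the singular points.}} Column operations give
\begin{equation}\label{columns}
T=\det[g(\theta_a),\ldots,g^{(d-1)}(\theta_a),\kappa(\theta_a),\ldots,\kappa^{(k-1)}(\theta_a)]_{a=1,\ldots,N}.
\end{equation}
Off the support of $\kappa$ the functions $g,\ldots,g^{(d-1)}$ are smooth, and they are linearly independent by the minimality of $d$. So there are $d$ points off this support at which their determinant is non-zero. These points are distinct modulo $2\pi$. Localising the first $d$ variables of $\Delta T$ there, we see that
\begin{equation}\label{kappa}
\Delta(\theta_1,\ldots,\theta_k)\det[\kappa^{(b-1)}(\theta_a)]_{a,b=1,\ldots,k}
\end{equation}
is a measure. If $k=1$, then $P(D)g$ is a measure with $\deg P=N-1$, and hence so is $g^{(N-1)}$. This was excluded, so $k\geq2$.

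Let $p_1,\ldots,p_k\in[0,2\pi)$ be points in the support of $\kappa$, with repetitions allowed. Let $l_a$ be the order of $\kappa$ at $p_a$. Near $p=(p_1,\ldots,p_k)$, the determinant in~\eqref{kappa} is supported at $p$. Its part of highest order is a non-zero multiple of $A(\partial)\delta_p$, where
\[
A(\xi)=\prod_{a<b}(\xi_b-\xi_a)\prod_a\xi_a^{l_a}.
\]
Near $p$, the factor $\Delta(\theta)$ equals $B(\theta-p)$ times a smooth non-vanishing function, where
\[
B(\xi)=\prod_{a<b,\ p_a=p_b}(\xi_b-\xi_a).
\]
Note that $B$ divides $A$. If $A/B$ is not constant, there is a test function $F$, supported near $p$, with $F(p)=0$ and $\Delta F=A(\theta-p)$ near $p$. Its pairing with~\eqref{kappa} is a non-zero multiple of $A(\partial)A(0)>0$. This is impossible for a point mass at $p$.

Hence $A/B$ is constant for every choice of $p$. Since $k\geq2$, this means that $\kappa$ has order zero and has only one point of support per period. So $P(in)u_n=ce^{-in\theta_1}$ with real $c\neq0$ and $\theta_1$, and $d=N-k\leq N-2$.

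\textit{\underline{Part (2).}} The functions $G_P,\ldots,G_P^{(d-1)}$ are bounded and solve $P(D)f=0$ on $(0,2\pi)$. They are linearly independent there, as their Fourier coefficients show. Equation~\eqref{columns} holds up to a non-zero constant, with $k=N-d\geq0$ and with $\kappa=P(D)G_P$ a point mass at each multiple of $2\pi$.

Let $F$ be a symmetric test function on the torus. Then $\Delta F$ is antisymmetric, so the $k(k-1)/2$ derivatives coming from $\kappa$ must all act on the factors of $\Delta$ that vanish. This gives
\[
\langle\mu_N[G_P],F\rangle=c\int_{(0,2\pi)^d}F(\theta,0,\ldots,0)\,\Delta(\theta)\det[G_P^{(b-1)}(\theta_a)]_{a,b=1,\ldots,d}\prod_{a=1}^d\sin^k\frac{\theta_a}2\,d\theta
\]
with a real constant $c\neq0$. Thus $\mu_N[G_P]$ has one sign exactly when $P$ is disconjugate. By~\eqref{chars}, this sign is the sign of $\prod_{|n|\leq m}P(in)$. The product is positive if $\nu=\frac12$, and it has the sign of $P(0)$ if $\nu=0$. Proposition~\ref{prop:equiv} completes the proof.
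\done

The last formula shows that these ensembles are rank-$d$ perturbations of the identity. The rank-one Jacobi matrices of~\cite{KLZF} are the case $d=1$.

If $g$ is not smooth, then $g^{(N-1)}$ fails to be a measure for all large $N$. We therefore obtain the following.

\begin{corollary}[Classification of the Non-Smooth Weights]\label{cor:class}\

The weights that are positive in all large dimensions and are not $C^\infty$ are exactly the translates of the Green functions $G_P$ with $P$ disconjugate, and with $P(0)>0$ if $\nu=0$. Such a weight is of infinite order if and only if it is also positive in the finitely many dimensions $N<\deg P$.
\end{corollary}

\subsection{Examples}\label{sec:examples}

For simplicity we take $\nu=0$ here.

\subsubsection{Rank-Two Weights}

Let $P(z)=(z-a)^2+b^2$ with $b>0$. The determinant of two solutions is a positive multiple of $\sin b(\theta_2-\theta_1)$, so $P$ is disconjugate exactly when $b\leq\frac12$. In that case $G_P$ is, on $(0,2\pi)$, a positive multiple of
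\[
e^{a\theta}\big(\sin b\theta+e^{2\pi a}\sin b(2\pi-\theta)\big)\geq0.
\]
So $G_P$ is of infinite order. Hence the zeros in Theorem~\ref{thm:main} need not be real, even for polynomial decay.

\subsubsection{Circular Jacobi Weights and the Sharpness of Theorem~\ref{thm:main}}

For $a>0$ and an integer $k\geq1$, let
\[
P_{a,k}(z)=\prod_{l=0}^k\Big(1-\frac z{a+i(l-k/2)}\Big).
\]
The solutions of $P_{a,k}(D)f=0$ are $e^{a\theta}$ times sums of $k+1$ consecutive frequencies. Hence $P_{a,k}$ is disconjugate. On $(0,2\pi)$ its Green function is a positive multiple of $e^{a\theta}\sin^k(\theta/2)$. For $N\leq k+1$ this is a rotated circular Jacobi weight with exponent $\alpha=k+1-N\geq0$, see~\cite[\S2.4.3]{KLZF}. By Corollary~\ref{cor:class} it is therefore of infinite order.

Now consider $\Pi=\prod_{j\geq1}P_{4^j,2^j}$. This entire function satisfies $\log|\Pi(z)|\leq O(\sqrt{|z|})$. The numbers $1/\Pi(in)$ are the coefficients of an infinite convolution of the weights above, which is again of infinite order. It has $L(R)=O(\sqrt R)$, and we may choose $\phi_m\to0$. Then $\Psi$ is of exponential type zero, and Carlson's theorem gives $\Psi=\Pi$.

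For $R=2\cdot4^j$, the disc $|z|\leq R$ contains more than $2^j$ zeros, and one of them has imaginary part $2^{j-1}$. So the order of both bounds in Theorem~\ref{thm:main} is attained.

\subsubsection{Positivity does not Descend}

Let $P(z)=(z^2+4/9)^2$, and put $x=2\theta/3$. The first conjugate point of $0$ is the first positive zero of one of the Wronskians of the solutions that vanish to highest order at $0$, see~\cite[Ch.~3]{Coppel}. Up to constants and reflection, these Wronskians are $\sin x-x\cos x$ and $x^2-\sin^2x$. Both are positive on $(0,4\pi/3]$. So $P$ is disconjugate, and $G_P$ is positive in all odd dimensions $N\geq5$. However,
\[
G_P(\pi)=\frac{81}{16}-\frac{162}{25}+\frac{162}{1024}-\cdots<0.
\]
For small $t$, the smooth weight $(G_P)_t$ therefore defines a cyclic P\'olya ensemble on $\U(N)$ for every odd $N\geq5$, but not on $\U(1)$.

\section{Rigidity and Flexibility at Exponential Rates}\label{sec:exp}

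We finally show that the passage from rigid to flexible weights takes place on the exponential scale.

\begin{theorem}[The Two Exponential Regimes]\label{thm:exp}\

\begin{enumerate}
\item Let $g\neq\tilde g$ be positive in all large dimensions, with $u_n=\tilde u_n$ for all large $n$. Then $u_n=O(\sqrt n\,4^{-n})$.
\item There is an $r_0>0$ such that, for $0<r\leq r_0$, every periodic weight satisfying~\eqref{cube} is a cyclic P\'olya frequency function of infinite order.
\end{enumerate}
\end{theorem}

\proofof{Theorem~\ref{thm:exp}}
\textit{\underline{Part (1).}} We may assume that $g$ is not a trigonometric polynomial. Let $n_0$ be the largest index with $u_{n_0}\neq\tilde u_{n_0}$, and put $k=m-n_0$ for large $m$. By~\eqref{ek}, $e_j(\zeta)=e_j(\tilde\zeta)$ for $j<k$. Newton's identities then give
\[
k\binom{2m}k|u_m|\,|\gamma_{n_0}-\tilde\gamma_{n_0}|=\Big|\sum_j\zeta_j^k-\sum_j\tilde\zeta_j^k\Big|\leq4m.
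\]
Since $\binom{2m}k\sim4^m/\sqrt{\pi m}$, the claim follows.

\textit{\underline{Part (2).}} Let $r\leq1/8$. We show that the determinant in~\eqref{PN} does not vanish when $\Delta(x)\Delta(y)\neq0$. Its sign is then fixed by connectedness, and it is the required one by~\eqref{chars}, because $\prod_{|n|\leq m}u_n>0$.

Suppose that the determinant vanishes for some $N=2m+1$. Then a non-trivial real combination $\sum_bc_bg(\theta-y_b)$ has at least $2m+1$ zeros per period. Counted with multiplicity, it therefore has at least $2m+2$. Write it as $F(e^{i\theta})$, where
\[
F(w)=\sum_nu_na_nw^n,\qquad a_n=\sum_bc_be^{-iny_b}.
\]
The function $F$ is holomorphic in $r<|w|<1/r$ and satisfies $F(1/\bar w)=\overline{F(w)}$. We compare it with
\[
K(\xi)=\frac{a_0}2+\sum_{n\geq1}a_n\xi^n=\frac12\sum_bc_b\frac{1+\xi e^{-iy_b}}{1-\xi e^{-iy_b}}.
\]
This rational function has degree at most $2m+1$ and satisfies $K(1/\bar\xi)=-\overline{K(\xi)}$. Hence it has at most $m$ zeros in the open unit disc.

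For any $\alpha\in\mathbb C$, the ratio of the maximum and the minimum of $|\xi-\alpha|$ on $|\xi|=s$ is $(s+|\alpha|)/|s-|\alpha||$. The mean of its logarithm over $s\in[\frac14,\frac12]$ is bounded uniformly in $\alpha$. So there are an absolute constant $C_1\geq1$ and an $s\in[\frac14,\frac12]$ with
\begin{equation}\label{minmod}
\max_{|\xi|=s}|K|\leq C_1^N\min_{|\xi|=s}|K|.
\end{equation}
Put $\varrho=s/r\geq2$ and $M=\max_{|w|=1}|F|>0$. We have $|u_na_n|\leq M$, and so $r^{|n|}|a_n|\leq2M$. Treating the terms $n>0$, $n=0$ and $n<0$ separately, we get from~\eqref{cube}
\begin{equation}\label{compare}
|F(w)-K(rw)|\leq M+2M+M=4M\qquad(|w|=\varrho).
\end{equation}

Divide $F$ by $w^{-m-1}\prod_{j=1}^{2m+2}(w-w_j)$, where the $w_j$ are zeros of $F$ on the unit circle. The divisor has modulus at most $4^{m+1}$ on $|w|=1$, and at least $(\varrho/4)^{m+1}$ on $|w|=\varrho^{\pm1}$. The maximum principle, \eqref{minmod} and~\eqref{compare} give
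\[
M\leq(64r)^{m+1}\max_{|w|=\varrho}|F|\leq(64r)^{m+1}\Big(C_1^N\min_{|\xi|=s}|K|+4M\Big).
\]
If $r<1/(512C_1^2)$, this forces $\min_{|\xi|=s}|K|>4M$.

By~\eqref{compare}, the winding number of $F$ along $|w|=\varrho$ then equals that of $K$ along $|\xi|=s$, which is at most $m$. By symmetry, its winding number along $|w|=1/\varrho$ is the negative of this. So $F$ has at most $2m$ zeros between the two circles, which is a contradiction.
\done

\end{document}
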